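\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\done}{\hfill$\blacksquare$}

\title{\bf Complex BMS$_2$ Orbits and Flat JT Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean flat Jackiw-Teitelboim (JT) gravity in Bondi gauge involves complex boundary data and an imaginary BMS$_2$ central charge, whereas the single-orbit theorem of Afshar and Oblak requires real ones. We classify the complex coadjoint orbits. For complex central charges $(a,b,c)$ with $b\neq0$, there is one orbit unless $c\in ib\ZZ$. At those resonances, orbits are labelled by exactly two Casimirs, which measure the translational holonomy of the bulk metric. We also find when one reparametrization suffices to make a momentum vanish, and give a sharp sufficient bound on its total curvature. The flat JT action turns out to be a free action that generates a U(1) symmetry of the orbit; at resonance it is single-valued only if both Casimirs vanish. We construct convergent contours for its path integral at any mode cutoff, and evaluate it on every complex background where the action is single-valued.
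\end{abstract}

\section{Motivation and outline}

Two-dimensional dilaton gravity is often solved by reducing it to an integral over a coadjoint orbit \cite{SW}. With a cosmological constant the orbits are those of the Virasoro group, and Schwarzian theories have now been worked out on all real Virasoro orbits \cite{Maxfield}. In flat space one uses Bondi gauge, and the symmetry becomes the warped Virasoro group or the larger BMS$_2$ group \cite{ADGO,AGGV}. The latter has three central charges $(a,b,c)$ \cite{OR}. Afshar and Oblak \cite{AO} proved that it has a single coadjoint orbit when all quantities are real and $bc\neq0$, and used this to compute the thermal partition function of flat JT gravity.

The thermal theory, however, falls outside the hypotheses of that theorem. Euclidean Bondi metrics are complex, with $b=-1$ and $c$ imaginary. It was noticed in \cite{AO} that stabilizers jump when $c/b$ is an imaginary integer, and the description of complex orbits was left as an open problem. To our knowledge it has remained open: related computations in the warped theory \cite{Afshar,GM,KLMR} start from constant backgrounds. One obstacle is that complex vector fields on the circle do not integrate to a Lie group (see \cite{HT,MP} for some substitutes).

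Our purpose is to solve this problem. We replace the missing group by a space of curves in $\CC^2$, on which the complex algebra acts freely and transitively. For $b\neq0$, the outcome is that there is a single orbit if and only if $c\notin ib\ZZ$. When $c\in ib\ZZ$, the two numbers
\be
\label{MJ}
M\equiv\int_0^{2\pi}\!\di\ph\;e^{(Q+c\ph)/b}\,,
\qquad
J\equiv\frac1b\int_0^{2\pi}\!\di\ph\,\Big(T+\frac{a}{24b}Q''\Big)e^{-(Q+c\ph)/b}
\ee
are a complete set of invariants of the boundary data $(T,Q)$ (theorem \ref{thorb}). For analytic data, the single-orbit criterion extends to $b=0$ (theorem \ref{thzero}).

This has three consequences for gravity. First, the uniformizing map used in \cite{AO} need not exist for complex data. It is obstructed by a winding number, which vanishes whenever a total curvature is at most $\pi$ (theorem \ref{thuni}). Second, contrary to the expectation of \cite{AO}, the flat JT action \emph{is} the Hamiltonian of a U(1) action on a coadjoint orbit, and it is quadratic in Darboux variables (theorem \ref{thact}). Third, the path integral can be done on a convergent contour, with a ground state energy known in closed form (theorem \ref{thZ}). The powers of temperature found in \cite{AO} are confirmed.

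Several of our tools have precedents. Classifying orbits by the monodromy of a developing map is the standard method for the Virasoro group \cite{Segal,AM}. The exponential change of variables used below appears for real data in \cite{AO}, and in the Darboux charts of hyperbolic Virasoro orbits \cite{ACY}. The same integer resonance governs Verma modules of the warped Virasoro algebra at level zero \cite{Billig}, whose free-field realization and screening operators \cite{AR} are quantum analogues of some of our formulas.

The paper is organized as follows. Section \ref{securves} defines complex orbits and relates them to curves. Section \ref{seorb} contains the classification and the study of the uniformizing map. Section \ref{sepf} treats the action and the partition function. A topological lemma and the case $b=0$ are deferred to the appendices.

\section{Complex backgrounds in Bondi gauge}
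\label{securves}

In this section we recall the BMS$_2$ transformation laws and say what a complex orbit is. We then encode boundary data in curves, which also solve the bulk field equations.

\subsection{Phase space and complex orbits}

Let $\cF$ be the space of complex $2\pi$-periodic functions of $\ph\in\RR$, taken to be either all smooth or all real-analytic. Unless stated otherwise, our results hold for both choices. Paths in $\cF$ are piecewise smooth in their parameter $t$. In the analytic case, they are required to extend holomorphically to a $t$-independent strip around the real $\ph$ axis.

Fix $(a,b,c)\in\CC^3$. A \emph{background} is a pair $(T,Q)\in\cF^2$, consisting of a stress tensor and a momentum, and we write $P\equiv Q'+c$. A generator $(\eps,\eta)\in\cF^2$ acts by the coadjoint representation \cite[sec.~3.3]{AO}
\be
\label{coad}
\delta T=\eps T'+2\eps'T-\frac a{12}\eps'''+b\eta'-P\eta\,,
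\qquad
\delta Q=b\eps'+P\eps\equiv D\eps\,.
\ee
A group element $(f,\eta)$, with $f$ a real diffeomorphism such that $f(\ph+2\pi)=f(\ph)+2\pi$, maps $(T,Q)$ on a pair $(\widetilde T,\widetilde Q)$ with
\be
\label{finite}
\widetilde Q(f(\ph))=Q(\ph)-b\log f'(\ph)-c\,(f(\ph)-\ph)\,.
\ee
Near the identity, $(\ph+\eps,\eta)$ acts as $-\delta$.

\paragraph{Complex orbits.} Call a path of backgrounds \emph{admissible} if its velocity has the form \eqref{coad} for some path of generators $(\eps_t,\eta_t)$. Two backgrounds belong to the same \emph{complex orbit} if an admissible path joins them. This is the usual definition of the leaves of a Poisson manifold, and it requires no group. With real generators it returns the orbits of the BMS$_2$ group, since that group is connected and time-dependent real generators can always be integrated.

\subsection{Boundary curves}

From now on $b\neq0$, except in theorem \ref{thzero}. We set
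\be
\lambda\equiv c/b
\ee
and say that $\lambda$ is \emph{resonant} if $\lambda=in$ with $n\in\ZZ$, and \emph{generic} otherwise. The Virasoro charge can be removed by the familiar improvement of a stress tensor by the derivative of a current. Indeed, substituting
\be
\label{twist}
\cT\equiv T+\frac a{24b}Q''\,,\qquad\zeta\equiv\eta-\frac a{24b}\eps''
\ee
in \eqref{coad}, and using $(D\eps)''=b\eps'''+P\eps''+2\eps'Q''+\eps Q'''$, one finds
\be
\label{coad0}
\delta\cT=\eps\cT'+2\eps'\cT+b\zeta'-P\zeta\,,\qquad\delta Q=D\eps\,.
\ee
The integrals $\oint T$, $\oint\eta$ and $\oint(T\eps+Q\eta)$ are unchanged when $(T,\eta)$ is replaced by $(\cT,\zeta)$.

\paragraph{Curves and their holonomy.} A \emph{curve} is a background together with functions $z,w:\RR\to\CC$ such that
\be
\label{curve}
z'=e^{Q/b+\lambda\ph}\,,\qquad b\,z'w'=\cT\,.
\ee
In particular $bz''=Pz'$. Given the background, the curve is fixed by the free constants $z(0)$ and $w(0)$. Since $Q$ and $\cT$ are periodic,
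\be
\label{holo}
z(\ph+2\pi)=e^{2\pi\lambda}z(\ph)+\mu\,,\qquad w(\ph+2\pi)=e^{-2\pi\lambda}w(\ph)+\nu
\ee
for some constants $\mu,\nu$. Setting $\ph=0$ relates them to the integrals \eqref{MJ}:
\be
\label{munu}
\mu=M+(1-e^{2\pi\lambda})\,z(0)\,,\qquad\nu=J+(1-e^{-2\pi\lambda})\,w(0)\,.
\ee
Let $\cC_{\mu\nu}$ be the space of curves with given $(\mu,\nu)$. It will play the role of a complex group manifold, for the following reason.

\begin{lemma}
\label{lelift}
Every tangent vector to $\cC_{\mu\nu}$ can be written uniquely as
\be
\label{dzdw}
\delta z=\eps z'\,,\qquad\delta w=\eps w'+\zeta/z'
\ee
with $\eps,\zeta\in\cF$, and it changes the background by \eqref{coad0}. The complex orbits are exactly the projections of the path components of the spaces $\cC_{\mu\nu}$.
\end{lemma}

To see this, note that a variation preserves $(\mu,\nu)$ if and only if $\delta z$ and $\delta w$ are respectively multiplied by $e^{2\pi\lambda}$ and $e^{-2\pi\lambda}$ under $\ph\to\ph+2\pi$. As $z'$ never vanishes, this means that $\eps=\delta z/z'$ and $\zeta=z'\delta w-w'\delta z$ are periodic. Eq.~\eqref{curve} then gives $\delta Q=b(\eps z')'/z'=D\eps$ and
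\be
\delta\cT=b(\eps z')'w'+bz'(\eps w')'+bz'(\zeta/z')'=\eps\cT'+2\eps'\cT+b\zeta'-P\zeta\,.
\ee
Paths in $\cC_{\mu\nu}$ thus project to admissible paths. Conversely, take an admissible path and any curve over its starting point, and evolve $z(0),w(0)$ by \eqref{dzdw} at $\ph=0$. The $\ph$ derivative of \eqref{dzdw} holds by the computation just made, because the background determines $(z',w')$. Hence \eqref{dzdw} holds for all $\ph$, and the lifted path has constant $(\mu,\nu)$.\done

\subsection{Bulk interpretation}
\label{sebulk}

Flat JT gravity has $(a,b)=(0,-1)$. We absorb a factor $\beta/2\pi i$ in the radius $r$, where $\beta$ is the inverse temperature. The Euclidean fields of \cite[sec.~2.3]{AO} are then $\di s^2=-2(Pr+T)\di\ph^2-2\,\di\ph\,\di r$ and $X=xr+y$. With vacuum energy $\Lambda\neq0$, the dilaton obeys
\be
\label{eom}
x'-Px=\Lambda\,,\qquad y''+Py'=T'x+2Tx'\,.
\ee
A curve provides null Cartesian coordinates for this metric, since \eqref{curve} implies
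\be
\label{null}
\di s^2=2\,\di z\,\di W\,,\qquad W\equiv w-r/z'\,.
\ee
Thus \eqref{holo} is the holonomy of the flat metric around the thermal circle. For generic $\lambda$ it has a fixed point, as on a cone. At resonance it is a translation by $(M,J)$, as around a dislocation.

In such coordinates the dilaton takes its well-known quadratic form $X=-\Lambda zW+\text{cst}$ (see e.g.\ \cite{KLMR}), that is,
\be
\label{dil}
x=\Lambda z/z'\,,\qquad y=-\Lambda zw+\text{cst}\,.
\ee
The first equation in \eqref{eom} follows from $z''=-Pz'$, and both sides of the second equal $-\Lambda[2z'w'+zz'(w'/z')']$. The additive constant, together with $z(0)$ and $w(0)$, accounts for all initial conditions. By \eqref{holo}, the solution \eqref{dil} is periodic exactly when $\mu=\nu=0$. A periodic dilaton therefore exists if and only if $\lambda$ is generic or $M=J=0$.

\section{Complex coadjoint orbits of BMS$_2$}
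\label{seorb}

We now classify the orbits and identify their symplectic structure. We then ask how much of an orbit can be reached with one finite reparametrization, a question on which the real and complex theories differ.

\subsection{Classification}

The Kirillov-Kostant form is $\Omega(\delta_1,\delta_2)=\frac1{2\pi}\oint(\eps_1\,\delta_2T+\eta_1\,\delta_2Q)$, where $\delta_i$ is generated by $(\eps_i,\eta_i)$. Using \eqref{twist}--\eqref{coad0} and integrating by parts,
\be
\Omega(\delta_1,\delta_2)=\oint\frac{\di\ph}{2\pi}\Big[\cT(\eps_1\eps_2'-\eps_2\eps_1')+\zeta_1D\eps_2-\zeta_2D\eps_1\Big]\,.
\ee
On the other hand, \eqref{dzdw} gives $b\,\delta_1w\,\delta_2z'=(\eps_1\cT/b+\zeta_1)D\eps_2$, whose antisymmetrization is the same integrand. We only need $\cC_{00}$ for generic $\lambda$ and $\cC_{MJ}$ at resonance. In both cases the function
\be
\label{Pi}
\Pi\equiv z'\,\Big(w-\frac{\nu\ph}{2\pi}\Big)
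\ee
is periodic, and $\delta Q=b\,\delta z'/z'$ yields
\be
\label{omega}
\Omega=b\oint\frac{\di\ph}{2\pi}\,\delta w\wedge\delta z'=\oint\frac{\di\ph}{2\pi}\,\delta\Pi\wedge\delta Q\,.
\ee
It remains to rule out discrete invariants. This relies on the following fact, proved in appendix \ref{appconn}.

\begin{lemma}
\label{leconn}
For any $n\in\ZZ$ and $M\in\CC$, the set of $q\in\cF$ such that $\oint e^{q+in\ph}\di\ph=M$ is non-empty and path-connected.
\end{lemma}

\begin{theorem}
\label{thorb}
Let $a,b,c$ be complex, with $b\neq0$.
\begin{itemize}
\item[(i)] If $c\notin ib\ZZ$, all backgrounds lie on one complex orbit and have trivial stabilizer. The pair $(\Pi,Q)\in\cF^2$ is a global holomorphic Darboux chart on this orbit.
\item[(ii)] If $c\in ib\ZZ$, two backgrounds lie on the same complex orbit if and only if they have the same invariants \eqref{MJ}, and every $(M,J)\in\CC^2$ occurs. All stabilizers are two-dimensional. The orbit $(M,J)$ is symplectomorphic to the cotangent bundle of the hypersurface $\cN_M\equiv\{Q:\oint e^{(Q+c\ph)/b}=M\}$.
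\end{itemize}
\end{theorem}

For (i), eq.~\eqref{munu} shows that each background has exactly one curve in $\cC_{00}$, which depends holomorphically on it. The straight segment between two backgrounds thus lifts to $\cC_{00}$, and is admissible by lemma \ref{lelift}. A curve in $\cC_{00}$ is freely specified by $Q$, which fixes $z$, and by the periodic function $\Pi=z'w$. Eq.~\eqref{omega} says that these are Darboux coordinates.

For (ii), eq.~\eqref{munu} reduces to $(\mu,\nu)=(M,J)$, so $M$ and $J$ are constant on orbits by lemma \ref{lelift}. A background with given $(M,J)$ is the same as a point $Q\in\cN_M$ and a periodic function $w'$ with integral $J$. The first set is non-empty and connected by lemma \ref{leconn}, and the second is an affine space. Hence $\cC_{MJ}$ is non-empty and connected, and projects on one orbit. The background determines $w$ up to a constant, so it determines $\Pi$ up to a multiple of $z'$. The tangent space of $\cN_M$ is defined by $\oint z'\delta Q=0$, so $\cF/\CC z'$ is its (regular) cotangent space, and \eqref{omega} is the canonical symplectic form.

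Finally, a generator fixes a background if and only if $\delta z=z_0$ and $\delta w=w_0$ are constants. By \eqref{dzdw} this means
\be
\label{stab}
\eps=z_0/z'\,,\qquad\zeta=w_0z'-z_0w'\,.
\ee
These functions are periodic for all $(z_0,w_0)$ at resonance, and only for $z_0=w_0=0$ otherwise.\done

\medskip
We call the resonant orbit with $M=J=0$ \emph{planar}. For $n\neq0$ it contains all constant backgrounds, in particular the $|n|$-fold cover of the Euclidean plane. The other orbits with $n\neq0$ have no constant representative.

For real data and real central charges, the paths above can be chosen real (when $c=0$, interpolate $z'$ and $w'$ linearly). This returns the single orbit of \cite{AO} for $c\neq0$. It also shows that the real orbits with $c=0$ are labelled by $(M,J)\in\RR_{>0}\times\RR$.

\paragraph{Vanishing $b$.} At $b=0$ the real group has infinitely many orbits, because it preserves the number of zeros of $P$. Complex generators can move these zeros off the circle. We use this in appendix \ref{appzero} to obtain a criterion with no restriction on central charges.

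\begin{theorem}
\label{thzero}
For any $(a,b,c)\in\CC^3$, the real-analytic backgrounds form a single complex orbit if and only if $c\notin ib\ZZ$.
\end{theorem}

\paragraph{Warped Virasoro orbits.} The warped Virasoro algebra at level zero acts on $(T,P)$ through \eqref{coad}, with the restriction $\oint\eta=0$. To keep track of this zero-mode, define on $\cC_{\mu\nu}$ the functional
\be
\label{E}
E\equiv-\int_0^{2\pi}\!\di\ph\,wz'+e^{2\pi\lambda}\nu\,z(0)\,.
\ee
Eq.~\eqref{dzdw} gives $\delta(wz')=(\eps wz')'+\zeta$. By \eqref{holo}, the total derivative integrates to $e^{2\pi\lambda}\nu\,\delta z(0)$, so that
\be
\label{dE}
\delta E=-\oint\di\ph\,\eta\,.
\ee
At resonance, translating a curve by $(z_0,w_0)$ leaves its background fixed but gives
\be
\label{shiftE}
E\to E+Jz_0-Mw_0\,.
\ee
Thus $E$ is a function of the background on the generic orbit (where we always use $\cC_{00}$) and on planar orbits, and on no others.

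The complex warped orbits with $b\neq0$ follow. Their admissible paths lift to paths of constant $E$. Forgetting the zero-mode of $Q$ identifies $(z,w)$ with $(sz,w/s)$ for $s\in\CC^*$, which preserves $E$. On $\cC_{00}$ one has $E=-\oint\Pi$, whose level sets are connected because $\Pi$ can be interpolated linearly. Generic and planar backgrounds are therefore classified by $c$ and $E$. In all other cases, the translations \eqref{shiftE} can keep $E$ constant along any path. The label is then $c$ and the class of $(M,J)\neq(0,0)$ modulo $(M,J)\sim(sM,J/s)$.

\subsection{The uniformizing map}
\label{seuni}

The proof in \cite{AO} maps $Q$ on zero with one diffeomorphism. In view of \eqref{finite}, call a complex function $f$ a \emph{uniformizing map} if $f-\ph$ and $\log f'$ belong to $\cF$ and
\be
\label{uni}
Q=b\log f'+c\,(f-\ph)\,.
\ee
Let $\lambda$ be generic, take the curve in $\cC_{00}$, and define the periodic function $\xi\equiv z/z'$. It solves $D\xi=b$, and it is the only periodic solution, since the homogeneous solution $1/z'$ is not periodic. When $\xi$ has no zero, we write $k$ for its winding number around the origin.

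\begin{theorem}
\label{thuni}
Let $b\neq0$ and $c\notin ib\ZZ$.
\begin{itemize}
\item[(i)] A uniformizing map exists if and only if $\xi$ has no zero and $k=0$.
\item[(ii)] This is the case whenever
\be
\label{bound}
\oint\di\ph\,\big|\mathrm{Im}(P/b)\big|\leq\pi\,.
\ee
The constant $\pi$ cannot be increased, even if $P/b$ is assumed purely imaginary.
\item[(iii)] For each generic $\lambda$, every $k\in\ZZ$ occurs. If $\lambda$ is imaginary, every $k$ occurs with $P/b$ purely imaginary.
\end{itemize}
\end{theorem}

The left-hand side of \eqref{bound} is the total absolute curvature of the plane curve $z$ over one period. It vanishes in the real case of \cite{AO}.

For (i), exponentiating \eqref{uni} gives $(e^{\lambda f}/\lambda)'=z'$. Both primitives obey \eqref{holo} with $\mu=0$, so they coincide. Hence $\lambda\xi=1/f'$, which has a periodic logarithm. Conversely, if $\lambda\xi=e^h$ with $h\in\cF$, set $f=\ph+(h+Q/b)/\lambda$. Then $e^{\lambda f}=\lambda z$ and $f'=e^{-h}$, and \eqref{uni} holds.

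For (ii), use $(e^{2\pi\lambda}-1)z(\ph)=\int_\ph^{\ph+2\pi}z'$ to write
\be
2\sinh(\pi\lambda)\,\xi(\ph)=\int_0^{2\pi}\!\di s\,\exp\bigg[\frac1{2b}\Big(\int_\ph^{\ph+s}P-\int_{\ph+s}^{\ph+2\pi}P\Big)\bigg]\,.
\ee
Under \eqref{bound}, the phase of the integrand lies in $[-\pi/2,\pi/2]$. It takes opposite values at $s=0$ and $s=2\pi$, so it vanishes somewhere. The integral thus has a strictly positive real part for every $\ph$, and $\xi$ neither vanishes nor winds.

For sharpness, take $\lambda=i\alpha$ with $\frac12<\alpha<1$ and $Q=bt\cos\ph$ with $t$ real. The total curvature is $2\pi\alpha$, which is as close to $\pi$ as we like, and
\be
M=e^{i\pi\alpha}\int_{-\pi}^{\pi}\di s\;e^{-t\cos s}\cos(\alpha s)\,.
\ee
The integral is positive at $t=0$. It is negative at large $t$, where the weight concentrates at $s=\pm\pi$. So $M=0$ for some $t$, and then $\xi(0)=0$ by \eqref{munu}. Moreover, $|z'|$ is periodic whenever $\lambda$ is imaginary, so a real reparametrization makes it constant. This makes $P/b=z''/z'$ purely imaginary. It changes neither the total curvature, nor the presence of zeros of $\xi$, nor $k$.

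For (iii), lemma \ref{leconn} provides $\psi=e^{q-ik\ph}$ with $\oint\psi=2\pi(\lambda+ik)$. The function $P=b(\psi+\psi'/\psi)$ has mean $c$ and satisfies $D(1/\psi)=b$. Hence $\xi=1/\psi$ has winding number $k$. For imaginary $\lambda$, reparametrize as before.\done

\paragraph{Winding sectors of gravity.} The obstruction appears close to the Euclidean plane. For $Q=b\log(1+te^{-in\ph})$ with $|t|<1$ and $n\neq0$, one finds
\be
z=e^{\lambda\ph}\Big(\frac1\lambda+\frac{t\,e^{-in\ph}}{\lambda-in}\Big)\,,
\ee
so $k=-n$ as soon as $|t|>|\lambda-in|/|\lambda|$. This threshold tends to zero as $\lambda\to in$.

In gravity, $\Lambda\xi$ is the dilaton component $x$ of \eqref{dil}. The variational principle of \cite[sec.~2.4]{AO} requires $x\neq0$ and fixes $\mathcal A\equiv\oint\di\ph/x$. Dividing the first equation \eqref{eom} by $x$ and integrating gives
\be
\label{constraint}
\Lambda\mathcal A=-2\pi(c-ik)\,.
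\ee
The relation $\Lambda\mathcal A=-2\pi c$ of \cite{AO} is the case $k=0$. Any other generic background has a classical solution only in its own winding sector, or in no sector if $\xi$ has a zero.

\section{Thermal partition function}
\label{sepf}

We turn to the boundary theory, assuming $b,c\neq0$. By theorem \ref{thuni}, the variables $(f,\eta)$ may fail to reach the constant momenta, even when $f$ is complex. We therefore write the action on the orbit itself, then choose a contour and integrate.

\subsection{The action as a U(1) generator}

Let $\kappa\neq0$ be the gravitational coupling. The flat JT action on the background $(T,Q)$ is a BMS-Schwarzian plus a zero-mode \cite[secs.~3.4 and 4.1]{AO}:
\be
\label{SAO}
S[f,\eta]=-\frac{i\kappa\Lambda}c\Big(\oint\widetilde T-c\oint\eta\Big)\,,
\ee
where $(\widetilde T,\widetilde Q)$ is the image of $(T,Q)$ under $(f,\eta)$. Join $(f,\eta)$ to the identity in the group, and lift the resulting path of backgrounds to a path of curves from $\gamma$ to $\widetilde\gamma$. The zero-mode $\oint\eta$ is additive under group multiplication, and the group acts by $-\delta$. Eq.~\eqref{dE} thus integrates to $\oint\eta=E[\widetilde\gamma]-E[\gamma]$, so that
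\be
\label{S}
S[\widetilde\gamma]=-\frac{i\kappa\Lambda}c\Big(\oint\widetilde T-c\,E[\widetilde\gamma]\Big)-i\kappa\Lambda\,E[\gamma]\,.
\ee
This extends \eqref{SAO} holomorphically to all of $\cC_{\mu\nu}$, without reference to a uniformizing map.

\begin{theorem}
\label{thact}
On generic and planar orbits, the action \eqref{S} is single-valued and equals
\be
\label{free}
S=\frac{i\kappa\Lambda}c\oint\di\ph\;\widetilde\Pi\,\widetilde Q'-i\kappa\Lambda\,E[T,Q]\,.
\ee
Up to normalization and an additive constant, it is the Hamiltonian of the U(1) action $(\widetilde T,\widetilde Q)(\ph)\mapsto(\widetilde T,\widetilde Q)(\ph+\theta)$ for the Kirillov-Kostant form. On every other orbit, \eqref{S} does not descend from the space of curves to the orbit, and has no critical point.
\end{theorem}

We drop tildes in the proof. On $\cC_{00}$ one has $\Pi=z'w$, so \eqref{curve} and \eqref{E} become
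\be
\label{bg}
\cT=b\Pi'-(Q'+c)\Pi\,,\qquad E=-\oint\Pi\,.
\ee
It follows that $\oint T-cE=-\oint\Pi Q'$, which is \eqref{free}. The stated U(1) action maps $(M,J)$ on $(e^{-in\theta}M,e^{in\theta}J)$ at resonance, so it preserves the planar orbit. By \eqref{bg} it is induced by the vector field $R$ with components $\delta Q=Q'$ and $\delta\Pi=\Pi'$. Eq.~\eqref{omega} then gives
\be
\iota_R\Omega=\oint\frac{\di\ph}{2\pi}\big(\Pi'\delta Q-Q'\delta\Pi\big)=-\delta\oint\frac{\di\ph}{2\pi}\,\Pi Q'\,,
\ee
as claimed. At resonance, \eqref{shiftE} shows that a translation of the curve changes $S$ by $i\kappa\Lambda(Jz_0-Mw_0)$ without moving the point on the orbit. This change vanishes identically only on the planar orbit; elsewhere it excludes critical points.\done

\medskip
It was suggested in \cite[sec.~4.1]{AO} that a larger symplectic manifold would be needed to view \eqref{SAO} as a U(1) generator. Theorem \ref{thact} shows that the orbit suffices. The BMS$_2$ rotation $\eps=1$ acts by $\delta Q=Q'+c$, so its flow is not periodic and has no fixed point. The zero-mode in \eqref{SAO} generates the constant shift of $Q$ that cancels this drift.

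\paragraph{Ground state energy.} The background enters \eqref{free} only through $E$. For generic $\lambda$, solving \eqref{munu} for $w(0)$ at $\nu=0$ and inserting the result in \eqref{E} yields
\be
\label{Eclosed}
E[T,Q]=\frac{MJ}{1-e^{-2\pi\lambda}}-\frac1b\int_0^{2\pi}\!\di\ph\int_0^\ph\!\di\theta\;\cT(\theta)\,e^{[Q(\ph)-Q(\theta)]/b+\lambda(\ph-\theta)}\,.
\ee
On planar orbits the same formula holds without its first term. For real data, \eqref{dE} identifies $E$ with the ground state energy of \cite[sec.~4.3]{AO}, and constant data give $E=2\pi T/c$.

At generic $\lambda$, eq.~\eqref{Eclosed} is an entire function of $(T,Q)$, so it is regular where the uniformizing map breaks down. As a function of $\lambda$, its only singularities are simple poles at resonances, with residue $MJ/2\pi$.

In gravity, \eqref{null} shows that $r=\Pi(\ph)$ is the horizon $W=0$, so $-E/2\pi$ is the mean horizon radius. Moreover, the Euclidean boundary action $i\kappa\oint[Tx+y(x'-Px-\Lambda)/x]$ of \cite{AO}, evaluated on \eqref{dil}, equals $-i\kappa\Lambda\oint zw'=-i\kappa\Lambda E$. Thus \eqref{Eclosed} gives the on-shell action in every sector \eqref{constraint}.

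\subsection{Integration contours}

The contour chosen in \cite[sec.~4.3]{AO} has real $\eps$ and imaginary $\eta$. At the gravitational central charges, the real part of the Gaussian exponent is then $-i\kappa\Lambda\oint\eps'\eta$, which is unbounded. A convergent contour must therefore leave the real group.

Our orbits are cotangent bundles, and the action is linear on their fibres. So consider a complex manifold $\cX$ of dimension $d$, with a holomorphic vector field $V$ whose only zero $o$ is non-degenerate. On $T^*\cX$, let $s(q,p)\equiv\langle p,V(q)\rangle$ and $U\equiv\{\mathrm{Re}\,s>0\}$. By a \emph{contour} we mean a compact smooth $2d$-chain with boundary in $U$, completed by the rays $\{(q,tp):t\geq1\}$ issuing from that boundary. The next lemma is a form of the multidimensional residue formula \cite{GH}, phrased in terms of relative homology as in \cite{Witten}.

\begin{lemma}
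\label{lecont}
On any contour $\Gamma$, the following integral converges absolutely and
\be
\label{res}
\int_\Gamma e^{-s}\prod_{j=1}^d\frac{\di p_j\wedge\di q_j}{2\pi i}=\frac{N_\Gamma}{\det\partial V(o)}\,,
\ee
where $N_\Gamma$ is the class of $\Gamma$ in $H_{2d}(T^*\cX,U)\cong\ZZ$.
\end{lemma}

Indeed, $\mathrm{Re}\,s$ grows linearly along the rays, uniformly by compactness, while the volume form grows polynomially. The integrand is a holomorphic form of top degree, hence closed. If the compact chain lies in $U$, the completed contour bounds the union of the rays over that chain, and the integral vanishes by Stokes' theorem. It also vanishes if the chain is a boundary. It therefore depends only on the relative homology class.

The projections $T^*\cX\to\cX$ and $U\to\cX\setminus\{o\}$ are bundles of vector spaces and half-spaces, respectively, so both are homotopy equivalences. Hence $H_{2d}(T^*\cX,U)\cong H_{2d}(\cX,\cX\setminus\{o\})\cong\ZZ$. For any $t>0$, a generator is the graph $p_j=t\,\overline{V_j(q)}$ over a small coordinate ball $B$ centred at $o$. This graph contributes
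\be
\Big(\frac t\pi\Big)^d\int_B\di^{2d}q\;\overline{\det\partial V}\;e^{-t|V|^2}\,,
\ee
which tends to $1/\det\partial V(o)$ as $t\to\infty$. The rays contribute an exponentially small amount. Since the total is independent of $t$, \eqref{res} follows.\done

\subsection{Computation of the path integral}

Expand $\widetilde Q=\sum Q_me^{im\ph}$ and $\widetilde\Pi=\sum\Pi_me^{-im\ph}$. Then \eqref{omega} and \eqref{free} read
\be
\Omega=\sum_m\delta\Pi_m\wedge\delta Q_m\,,\qquad
S=\sum_m igm\,\Pi_mQ_m-i\kappa\Lambda E\,,\qquad g\equiv\frac{2\pi i\kappa\Lambda}c\,.
\ee
The pair $(\Pi_0,Q_0)$ does not appear in $S$, and we divide it out as in \cite{AO}. This is also possible on planar orbits, since a shift of $Q_0$ merely rescales $M$.

To regulate the integral, keep the modes $0<|m|\leq K$. For generic $\lambda$, let $\cX_K=\CC^{2K}$ be the space of these $Q_m$. For $\lambda=in$, take $K\geq|n|$ and let $\cX_K$ be the smooth part of the non-linear hypersurface $M=0$ in $\CC^{2K}$. Following theorem \ref{thorb}, the regulated orbit is $T^*\cX_K$. Define $Z_K$ as the integral of $e^{-S}$ over a contour in $T^*\cX_K$, with the Liouville form normalized as in \eqref{res}.

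\begin{theorem}
\label{thZ}
For any complex background on a generic or planar orbit, $Z_K$ converges absolutely, and depends on the contour only through an overall integer. When this integer is one,
\be
\label{Z}
Z_K=e^{i\kappa\Lambda E[T,Q]}\prod_{m=1}^K\frac1{g^2m^2}\times
\begin{cases}
1&\text{on the generic orbit,}\\
-2\pi i\kappa\Lambda/b&\text{on planar orbits,}
\end{cases}
\ee
with $E$ given by \eqref{Eclosed}.
\end{theorem}

To prove this, apply lemma \ref{lecont} to $V=\sum_m igm\,Q_m\,\partial/\partial Q_m$. It vanishes only at the origin, where its eigenvalues are $igm$. This settles the generic case. In the planar case, $V$ is tangent to $\cX_K$, because rotations multiply $M$ by a phase. At the origin $M=0$ and $\delta M=(2\pi/b)\,\delta Q_{-n}\neq0$. The origin is thus a smooth point, whose tangent space is $\delta Q_{-n}=0$. The determinant then lacks exactly one eigenvalue, namely $-ign=-2\pi i\kappa\Lambda/b$.\done

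\medskip
Neither the background dependence nor the planar factor in \eqref{Z} involves $K$. The remaining product is a normalization, which needs a prescription as $K\to\infty$. That of \cite{AO} is to replace $m$ by the Matsubara frequency $2\pi m/\beta$ and use zeta function regularization. It gives
\be
Z_{\text{generic}}=\frac g\beta\,e^{i\kappa\Lambda E}\,,\qquad
Z_{\text{planar}}=-\frac{4\pi^2i\kappa\Lambda}b\,\frac g{\beta^2}\,e^{i\kappa\Lambda E}\,.
\ee
The powers $\beta^{-1}$ and $\beta^{-2}$ are those of \cite{AO}. The first now applies to all generic complex backgrounds, including those with no uniformizing map. The second applies to a resonant background only if $M=J=0$, which by section \ref{sebulk} is also the condition for a periodic dilaton to exist.

\section{Conclusion and outlook}

We have classified the complex coadjoint orbits of BMS$_2$ with $b\neq0$ by the holonomy of a boundary curve. The single-orbit theorem survives complexification away from $c\in ib\ZZ$. At those values the orbit splits into a two-parameter family, only one member of which supports a dilaton. Wherever the flat JT action is single-valued, it is a free U(1) Hamiltonian, which explains its one-loop exactness.

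Our results have two limitations. Theorem \ref{thzero} uses analyticity, and we do not know whether it holds at $b=0$ for smooth data. Also, theorem \ref{thZ} is exact at every cutoff, but we have not constructed a continuum measure. Beyond these points, it would be interesting to know whether the sectors \eqref{constraint} should be summed over. One may also ask whether the orbits with $(M,J)\neq0$ contribute once matter supplies the missing source for the dilaton.

\appendix

\section{Proof of lemma \ref{leconn}}
\label{appconn}

The argument is a variant of the Whitney-Graustein theorem on closed plane curves \cite{Whitney}. Write $e^{q+in\ph}=\rho\,e^{i\theta}$, with $\rho=e^{\mathrm{Re}\,q}>0$ and $\theta=\mathrm{Im}\,q+n\ph$. At fixed $\theta$, the constraint is linear in $\rho$.

For non-constant $\theta$, let $\cK(\theta)\subset\CC$ be the set of values of $\oint\rho\,e^{i\theta}$ for positive $\rho\in\cF$. It is a convex cone. The functions $\cos\theta$ and $\sin\theta$ are linearly independent, so their Gram matrix is invertible. Adding $u\cos\theta+v\sin\theta$ to $\rho$, with $u,v$ real, thus changes the integral by any prescribed small amount, and $\cK(\theta)$ is open. Taking $\rho$ to be a narrow Poisson kernel shows that the closure of $\cK(\theta)$ is the closed convex cone spanned by the values of $e^{i\theta}$. Being open and convex, $\cK(\theta)$ is the interior of that cone. It therefore grows with the range of $\theta$, and equals $\CC$ when that range is longer than $\pi$. In particular, solutions exist.

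Call $\theta$ \emph{good} if it is non-constant and $M\in\cK(\theta)$. Any path $\theta_t$ of good functions lifts to a path of solutions with prescribed endpoints. Indeed, a solution at one value of $t$ extends to nearby values upon adding $u(t)\cos\theta_t+v(t)\sin\theta_t$ to $\rho$. Positive solutions at fixed $t$ form a convex set, so these local lifts can be patched with a partition of unity in $t$, and joined to the endpoints by segments.

If $n\neq0$, every $\theta$ is good, and such functions form an affine space. This proves the lemma in that case.

If $n=0$, start from any solution. If its $\theta$ is constant, first deform $e^q$ into $e^{i\theta}(\rho+it\cos\ph)$, which has the same integral and a non-constant phase. Now $\theta$ is good. Dilating it about its mean enlarges its range, so it stays good until the range is longer than $\pi$. The length of the range is a norm on real functions modulo constants, and the exterior of a ball in a normed space of dimension at least two is connected by polygonal paths. Any two such functions are therefore joined by a path of good ones.\done

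\section{Proof of theorem \ref{thzero}}
\label{appzero}

By theorem \ref{thorb} we may assume $b=0$, so that \eqref{coad} becomes
\be
\delta Q=\eps P\,,\qquad\delta T=\eps T'+2\eps'T-\frac a{12}\eps'''-P\eta\,.
\ee
Suppose first that $c\neq0$. Along a path where $P$ has no zero, these equations can be solved for $\eps$ and then for $\eta$, so the path is admissible. Let $\mathcal O_k$ be the set of backgrounds whose $P$ has no zero and has winding number $k$. Its points are specified by $T$, by $Q(0)$, and by $P=e^{q+ik\ph}$ subject to $\oint P=2\pi c$. Lemma \ref{leconn} shows that $\mathcal O_k$ lies in one orbit.

Next, the generator $(\eps,\eta)=(i,0)$ produces the admissible path
\be
T_t(\ph)=T(\ph+it)\,,\qquad Q_t(\ph)=Q(\ph+it)+ict\,,
\ee
which exists for small $|t|$ by analyticity. Since $P$ has non-zero mean, its complex zeros are isolated. For small $t>0$, the path thus lies in some $\mathcal O_k$. Applied to $P=c(1+e^{ik\ph})$ with $k\neq0$, it gives $P_t=c(1+e^{-kt}e^{ik\ph})$, whose winding number is $0$ for $kt>0$ and $k$ for $kt<0$. All the sets $\mathcal O_k$, hence all backgrounds, lie on one orbit.

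If instead $c=0$, any admissible path satisfies $\partial_tP=(\eps P)'$. Along the complex characteristics $\dot\ph=-\eps$, which stay in the strip of analyticity for a short time, this reads $\dot P=\eps'P$. The set of times at which $P$ vanishes identically is therefore open as well as closed. Constant and non-constant momenta thus lie on different orbits.\done

\end{document}
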